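# Localized Structures in Hyperbolic Media: From Gaussian Beams to Light Bullets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kerr cavity with diffraction and normal dispersion is a hyperbolic medium: its spatial operator is a d'Alembertian. The corresponding conservative equation has no localized states. We prove that the driven, lossy cavity has them. For every detuning larger than 2, light bullets of finite energy bifurcate from the Turing threshold of the three-dimensional Lugiato–Lefever equation, without any higher-order term or external potential. They are Gaussian beams whose waist obeys a logarithmic law. We determine their amplitude, their limiting energy and a growth rate, which shows that they are unstable near threshold. Existence also holds for the three-dimensional hyperbolic Swift–Hohenberg equation whenever rolls are subcritical.

## I. Introduction

A localized structure is a patch of pattern on a uniform background, maintained by a balance between driving and loss. Its study goes back to the Turing instability [1], which Lugiato and Lefever carried over to optical cavities [2]. The overview by Tlidi, Staliunas, Panajotov, Vladimirov and Clerc [3] is organized around the principle that such structures accompany subcritical Turing instabilities. Existence near threshold has been proved in one dimension [4], and for radial states of isotropic media [5,6]. These proofs reduce the problem to ordinary differential equations.

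Hyperbolic patterns and light bullets are two of the topics listed in [3]. The former were predicted by Staliunas and Tlidi [7] and observed by Kolpakov et al. [8], and a hyperbolic Lugiato–Lefever equation supports snake-like states [9]. Light bullets have been computed in Kerr cavities with anomalous dispersion [10].

Normal dispersion is less favourable. Ghidaglia and Saut proved that the hyperbolic nonlinear Schrödinger equation has no localized solitary waves [11], and its X waves [12] carry infinite energy. Recently, Fleck et al. [13] found stable bullets numerically in a normally dispersive cavity with third-order dispersion and spherical aberration. They found no stable ones without aberration, and their simulations could not access unstable states. To our knowledge, it has not been known whether the plain hyperbolic equation has any fully localized stationary state. We show that it does.

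## II. Localized structures in Kerr cavities with normal dispersion

The intracavity field obeys

$$\partial_tE=F-(1+i\theta)E+i|E|^2E+i(\nabla_\perp^2-\partial_\tau^2)E,\qquad (x,\tau)\in\mathbb R^2\times\mathbb R. \tag{1}$$

Fix $\theta>2$. A uniform state $E_0$ of intensity $\rho=|E_0|^2$ satisfies $F^2=\rho[1+(\theta-\rho)^2]$. This is an increasing function of $\rho\in(0,1]$. The growth rates of plane waves are $-1\pm[\rho^2-(\theta-2\rho+|k|^2-\omega^2)^2]^{1/2}$. Hence $E_0$ is stable for $\rho<1$, and the Turing threshold is $\rho=1$, with pump $F_T$. The critical wave vectors fill a two-sheeted hyperboloid. Put

$$\mu=\theta-2\rho,\qquad \epsilon=\frac{\sqrt{1-\rho^2}}{\mu},\qquad \mathcal G(\xi,T)=\frac1{1-iT}\exp\Big(-\frac{|\xi|^2}{2(1-iT)}\Big).$$

**Theorem 1.** *For every $\theta>2$ and every $\rho<1$ sufficiently close to 1, Eq. (1) has a stationary solution*

$$E=E_0\,[1+w(\sqrt\mu\,x,\sqrt\mu\,\tau)],\qquad 0\ne w\in H^4(\mathbb R^3),$$

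*radial in $x$ and even in $\tau$. The following hold as $\rho\to1$.*

*(i) In $L^4(\mathbb R^3)$,*

$$w=(1+i)\,b\sqrt\epsilon\,\kappa\,\mathrm{Re}\big[e^{i\tau}\mathcal G(\kappa x,\kappa^2\tau)\big]+o(\sqrt\epsilon),$$

*and $\|w\|_\infty\sim b\kappa\sqrt{2\epsilon}$, where*

$$b=\frac{6(\theta-2)^2}{\sqrt{\pi(30\theta-41)}},\qquad \kappa^4\sim\frac{24\,(30\theta-41)}{\pi\,(474\theta-443)}\;\epsilon\ln\frac1\epsilon .$$

*(ii) The energy has a nonzero limit,*

$$\int_{\mathbb R^3}|E-E_0|^2\,dx\,d\tau\to\frac{72\,(\theta-2)^{5/2}}{30\theta-41}.$$

*(iii) The linearization of (1) at $E$ has a real eigenvalue $\gamma\sim8(1-\rho)$.*

The solution is of class $C^2$ and tends to $E_0$ in every direction. The Gaussian beam in (i) has infinite energy, so finiteness is a property of the exact solution only.

Equation (1) is not a gradient system. We first show that its stationary problem is a small perturbation of a variational one. In the limit, that problem becomes the sharp Strichartz inequality, whose maximizers are Gaussians of arbitrary waist [14,15]. Two small corrections then select the waist. This last step follows the finite-dimensional reduction used for critical elliptic equations [16].

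## III. Resonant and slaved modes near the Turing threshold

From now on, lengths are rescaled by $\sqrt\mu$. The Fourier transform is unitary, with variable $\zeta=(k,\omega)$, and $[\zeta]=\omega^2-|k|^2$. The letter $P$ denotes both the operator $\partial_\tau^2-\nabla_\perp^2+1$ and its symbol $1-[\zeta]$. Constants may depend on $\theta$, but not on $\epsilon$.

Write $w=\frac{1+i}2p+\frac{1-i}2q$ with $p,q$ real. The stationary equation becomes

$$\mu Pp-(1+\rho)q=\rho N_+,\qquad \mu Pq+(1-\rho)p=\rho N_-, \tag{2}$$

where

$$N_+=\tfrac32p^2+pq+\tfrac12q^2+\tfrac12p(p^2+q^2),\qquad N_-=\tfrac12p^2+pq+\tfrac32q^2+\tfrac12q(p^2+q^2).$$

Inverting the linear part gives

$$p=\frac{\rho\,[\mu PN_++(1+\rho)N_-]}{\mu^2(P^2+\epsilon^2)},\qquad q=\frac{\rho\,[\mu PN_--(1-\rho)N_+]}{\mu^2(P^2+\epsilon^2)}. \tag{3}$$

We call $\{|P|\le1/2\}$ the *shell*, and write $\chi$ for its indicator. Its upper half is foliated by the hyperboloids $\omega=\sqrt{M^2+|k|^2}$ with $M=\sqrt{1-P}$. There $d\zeta=dP\,d\sigma_M$, where $d\sigma_M=dk/2\omega$ is Lorentz invariant. Direct integration gives

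$$\int e^{-2\beta(\omega-M)}d\sigma_M=\frac{\pi}{2\beta},\qquad (\sigma_{M_1}*\sigma_{M_2})(\zeta)=\frac{\pi}{2m}\,\mathbf 1_{m>M_1+M_2}. \tag{4}$$

Here $m=\sqrt{[\zeta]}$, with $\zeta$ in the forward cone. The second identity is checked at $k=0$ and extended by Lorentz invariance. Such convolutions are the basis of the method of Foschi [14] and Quilodrán [17].

**Lemma 1.** *(a) The product of two $L^2$ functions with spectrum in the shell has spectrum in $\{P\le-1\}\cup\{P\ge2/3\}$.*

*(b) If $n$ is a bounded function supported in $[-\frac12,\frac12]$, then $n(P)$ maps $L^2\to L^4$ and $L^{4/3}\to L^2$, with norm at most $C\|n\|_{L^2(\mathbb R)}$.*

*Proof.* For $\zeta_1,\zeta_2$ in the upper shell,

$$[\zeta_1+\zeta_2]\ge(M_1+M_2)^2\ge2,\qquad [\zeta_1-\zeta_2]\le(M_1-M_2)^2<\tfrac13 .$$

This gives (a). By (4) and the Cauchy–Schwarz inequality,

$$\|\varphi_1\sigma_{M_1}*\varphi_2\sigma_{M_2}\|_2\le C\|\varphi_1\|_{L^2(\sigma_{M_1})}\|\varphi_2\|_{L^2(\sigma_{M_2})}. \tag{5}$$

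So the inverse transform of $\varphi\sigma_M$ has $L^4$ norm at most $C\|\varphi\|_{L^2(\sigma_M)}$. Integrating in $P$ and using Cauchy–Schwarz again gives the first bound in (b). The second is its dual. ∎

Define

$$h(P)=\frac{\epsilon\,\chi(P)}{\pi(P^2+\epsilon^2)},\qquad S=h(P)^{1/2},\qquad \Lambda=(1-\nabla_\perp^2)^2 .$$

All unknowns below are real, radial in $x$ and even in $\tau$, so their transforms are real. Let $\mathcal X$ be the space of such functions with spectrum in the shell, normed by $\|\Lambda f\|_2$. On the shell this norm is equivalent to the $H^4$ norm. Gradients and scalar products refer to $L^2$.

By Lemma 1(b), the maps $S:\mathcal X\to W^{4,4}$ and $S:W^{4,4/3}\to\mathcal X$ are bounded uniformly in $\epsilon$. The map $PS:W^{4,4/3}\to\mathcal X$ has norm $O(\sqrt\epsilon)$. Also, $\epsilon^{-1/2}PS$ is uniformly bounded on $\mathcal X$.

We seek

$$p=\sqrt\epsilon\,u+\epsilon v,\qquad q=\epsilon y,\qquad u=Sf,$$

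with $f$ in a fixed ball of $\mathcal X$, $v,y\in H^4$ and $\chi v=0$. Then

$$N_+=\tfrac32\epsilon u^2+\epsilon^{3/2}R_+,\qquad N_-=\tfrac12\epsilon u^2+\epsilon^{3/2}u(v+y)+\epsilon^2R_- .$$

The $R_\pm$ are sums of quadratic and cubic monomials in $u,v,y$ other than $u^2$, with bounded coefficients. The Hölder and Sobolev inequalities give

$$W^{4,4}\cdot W^{4,4}\subset H^4,\qquad W^{4,4}\cdot H^4\subset H^4\cap W^{4,4/3},\qquad H^4\subset W^{4,4}+H^4,\quad H^4\cdot H^4\subset H^4\cap W^{4,4/3}.$$

Thus $R_\pm$ are uniformly bounded polynomial maps into $H^4\cap W^{4,4/3}$. Lemma 1(a) gives $\chi u^2=0$.

Off the shell we use (3). On the shell we use the first equation of (2) and the first equation of (3), which together are equivalent to (2). With $\mu_0=\theta-2=\mu+O(\epsilon^2)$, we obtain

$$v=(1-\chi)\Big(\frac1{\mu_0^2P^2}+\frac3{2\mu_0P}\Big)u^2+O(\sqrt\epsilon),$$

$$y=\frac{1-\chi}{2\mu_0P}\,u^2+\frac{\mu}{1+\rho}\,\epsilon^{-1/2}PSf+O(\sqrt\epsilon),$$

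$$f=\frac{\pi\rho}{\mu^2}\,S\Big[(1+\rho)\big(u(v+y)+\sqrt\epsilon R_-\big)+\mu PR_+\Big].$$

The remainders are polynomial maps into $H^4$ of the indicated size. The contraction principle solves the first two equations for $(v,y)$ as bounded $C^1$ functions of $f$, with bounded derivatives. In the third equation, $S(u\,\chi y)=0$ by Lemma 1(a). It therefore takes the form

$$\nabla J(f)=\sqrt\epsilon\,\mathcal R_\epsilon(f),\qquad J(f)=\tfrac12\|f\|_2^2-\Phi(f),\qquad \Phi(f)=\tfrac14\int u^2\,\Gamma(P)u^2 . \tag{6}$$

The map $\mathcal R_\epsilon$ takes values in $\mathcal X$ and is bounded in $C^1$ uniformly in $\epsilon$, and

$$\Gamma(P)=\frac{2\pi}{\mu_0^2}\,(1-\chi)\Big(\frac1{\mu_0^2P^2}+\frac2{\mu_0P}\Big).$$

The following constants will be needed:

$$\mathcal T_0=\Gamma(-3)+2\Gamma(1),\qquad \mathcal T_1=\Gamma'(1)-\Gamma'(-3),\qquad a=\frac14-\frac{2\mathcal T_1}{\mathcal T_0},\qquad A^2=\frac{64\pi^2}{\mathcal T_0}.$$

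For the Kerr cavity,

$$\mathcal T_0=\frac{2\pi(30\theta-41)}{9\mu_0^4},\qquad \frac{\mathcal T_1}{\mathcal T_0}=-\frac{8(6\theta-5)}{3(30\theta-41)},\qquad a=\frac{474\theta-443}{12(30\theta-41)}. \tag{7}$$

The factor $30\theta-41$ is the classical criterion for subcritical rolls [2]. Sections IV–VI use only that $\mathcal T_0>0$, that $a>0$, and that $\Gamma$ is real and bounded with two bounded derivatives off the shell.

## IV. Gaussian beams on the hyperboloid

Put $L=\ln(1/\epsilon)$ and $\beta_*=\sqrt{\pi a/(2\epsilon L)}$. Throughout,

$$\beta\in[\beta_*/2,\,2\beta_*],\qquad \kappa=\beta^{-1/2},\qquad \delta=\epsilon\beta .$$

Then $\delta L\asymp1/\beta\asymp\sqrt{\epsilon L}$. In particular, both $\delta$ and $\sqrt\epsilon$ are $o(1/\beta)$. Our approximate solution is

$$\hat f_\beta=A\sqrt{\beta/\pi}\;h(P)^{1/2}\,e^{-\beta(|\omega|-M)} .$$

On a single hyperboloid, these exponentials form the extremizing sequence of [17]. By (4), $\|f_\beta\|_2^2=A^2\int h=A^2+O(\epsilon)$. Moreover $\|\nabla_\perp^jf_\beta\|_2=O(\kappa^j)$, and $(\beta\partial_\beta)^jf_\beta$ is bounded in $\mathcal X$ for each $j$.

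**Lemma 2.** *Uniformly in $\beta$,*

$$J(f_\beta)=\frac{A^2}4\Big[1+\frac a{\beta_*}\Big(\frac{\beta_*}{\beta}+\frac\beta{\beta_*}+o(1)\Big)\Big],\qquad \|\nabla J(f_\beta)\|_{\mathcal X}=O(\sqrt\delta). \tag{8}$$

*Proof.* Write $u=u_++\bar u_+$, where $u_+$ contains the frequencies $\omega>0$. The spectra of $u_+^2$, $\bar u_+^2$ and $|u_+|^2$ are disjoint. Hence

$$\Phi=\frac1{2(2\pi)^3}\int\mathcal T\;\delta_{\rm Dirac}(\zeta_1+\zeta_2-\zeta_3-\zeta_4)\prod_{j=1}^4\hat u_+(\zeta_j)\,d\zeta_j, \tag{9}$$

where

$$\mathcal T=\Gamma(1-m^2)+\Gamma(1-d_3)+\Gamma(1-d_4),\qquad m^2=[\zeta_1+\zeta_2],\qquad d_j=[\zeta_1-\zeta_j].$$

Let $\Sigma=\sum_{j=1}^4|P_j|$. We have $d_j\le(M_1-M_j)^2\le C\Sigma$ and $m^2+d_3+d_4=4-\sum P_j$. So $|d_j|\le C(|m^2-4|+\Sigma)$, and Taylor's formula gives

$$\mathcal T=\mathcal T_0+\mathcal T_1(m^2-4)+O\big((m^2-4)^2+\Sigma\big). \tag{10}$$

Set $D=M_1+M_2-M_3-M_4$. A bar over $\mathcal T$ will denote its average over the pairs being convolved, at fixed masses $M_j$ and fixed total wave vector.

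*The value of $J$.* Insert $f_\beta$ in (9), and apply the second identity of (4) to both pairs. The total wave vector has measure $2m\,dm\,d\sigma_m$, and we integrate over $\sigma_m$ by the first identity. With $m_*=\max(M_1+M_2,M_3+M_4)$ and $m=m_*+z$, the result is

$$\Phi(f_\beta)=\frac{A^4}{128\pi^2}\int e^{-\beta|D|}\int_0^\infty\frac{\bar{\mathcal T}}{m_*+z}\,2\beta e^{-2\beta z}dz\;\prod_{j=1}^4h(P_j)\,dP_j. \tag{11}$$

By (10) and the boundedness of $\mathcal T$,

$$\frac{\bar{\mathcal T}}{m_*+z}=\frac{\mathcal T_0}2\big[1-2az+O(z^2+\Sigma)\big].$$

We also have $\int|P|h=O(\epsilon L)=O(\beta^{-2})$ and $\int P^2h=O(\epsilon)$.

Next, $D=-\frac12(P_1+P_2-P_3-P_4)+O(\sum P_j^2)$. Up to an error $O(\delta)$ in (11), we may drop this remainder and remove the cutoff from $h$. The $P_j$ are then independent Cauchy variables of scale $\epsilon$, so $\beta D$ is a Cauchy variable of scale $2\delta$. The mean of $1-e^{-\beta|D|}$ equals

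$$\frac{4\delta}\pi\int_0^\infty\frac{1-e^{-z}}{z^2+4\delta^2}\,dz=\frac{4\delta}\pi\ln\frac1\delta+O(\delta).$$

Therefore

$$J(f_\beta)=\frac{A^2}4\Big[1+\frac a\beta+\frac{4\delta}\pi\ln\frac1\delta+O(\delta)\Big].$$

Since $\ln(1/\delta)\sim L/2$, the first part of (8) follows.

*The gradient.* Put $e_j=\sqrt{\beta/\pi}\,e^{-\beta(\omega_j-M_j)}$. Differentiating (9) and applying (4) to the pair $(\zeta_1,\zeta_2)$ gives, on the upper shell,

$$\widehat{\nabla\Phi(f_\beta)}(\zeta_4)=A\,h(P_4)^{1/2}e_4\int I\prod_{j=1}^3h(P_j)\,dP_j,\qquad I=\frac{2e^{\beta D}}{\mathcal T_0}\int_{m>M_1+M_2}\frac{\bar{\mathcal T}}m\,d\nu(\zeta_3).$$

Here $m^2=[\zeta_3+\zeta_4]$, and $d\nu=2e_3^2\,d\sigma_{M_3}$ is a probability measure. We claim that

$$\|\Lambda e_4(I-1)\|_{L^2(\sigma_{M_4})}\le C\Big(\frac1\beta+\sum_{j=1}^4\min(1,\beta|P_j|)\Big). \tag{12}$$

Note that $|D|\le C\Sigma$. Suppose first that $\beta|D|\le1$. We have

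$$|m^2-4|\le C(|k_3|^2+|k_4|^2+\Sigma),\qquad \int|k_3|^2d\nu\le C/\beta .$$

The excluded set is $\{M_3+M_4\le m\le M_3+M_4+D\}$. In the rest frame of $\zeta_4$ one has $m^2=M_3^2+M_4^2+2M_4\omega_3$, and the radial measure is $\pi\,d\omega_3$. So this set has $\sigma_{M_3}$-measure $O(|D|)$, and $\nu$-measure $O(\beta|D|)$. With (10) we get

$$|I-1|\le C(\beta|D|+\beta^{-1}+|k_4|^2+\Sigma),$$

which implies (12).

If $\beta|D|>1$, it suffices to bound the left side of (12) by a constant. The function $e_4I$ is a triple convolution of $e_1,e_2,e_3$ with a bounded kernel. The bound follows by duality from (5) and from $\Lambda(k_4)\le C\Lambda(k_1)\Lambda(k_2)\Lambda(k_3)$.

Finally, $\int h\min(1,\beta|P|)^2\,dP=O(\delta)$ and $\int h=1+O(\epsilon)$. Integrating (12) by Minkowski's inequality gives $\|\nabla J(f_\beta)\|_{\mathcal X}=O(\beta^{-1}+\sqrt\delta)=O(\sqrt\delta)$. ∎

## V. Paraxial limit and nondegeneracy of the beam

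On the upper shell, set $k=\kappa K$, $P=\epsilon\lambda$ and $\psi(\lambda,K)=\kappa\sqrt{\epsilon/\omega}\,\hat f$. This embeds our class of $L^2$ functions isometrically in the fixed space $\mathcal H$ of real $L^2(\mathbb R\times\mathbb R^2)$ functions that are radial in $K$. The image consists of the functions supported in $|\lambda|\le1/2\epsilon$. We extend operators by zero on its complement.

With $s(\lambda)=[\pi(1+\lambda^2)]^{-1/2}$, we have

$$u_+=\kappa e^{i\tau}(\mathcal E\psi)(\kappa x,\kappa^2\tau),\qquad \mathcal E\psi=\frac1{2(2\pi)^{3/2}}\int_{|\lambda|\le1/2\epsilon}\frac{s\,\psi}{\sqrt\omega}\;e^{i(K\cdot\xi+\Omega T)}d\lambda\,dK,$$

where $\Omega=(\omega-1)/\kappa^2=(|K|^2-\delta\lambda)/(\omega+1)$. Since $\|\mathcal E\psi\|_4=\|u_+\|_4$, the maps $\mathcal E:\mathcal H\to L^4$ are uniformly bounded.

Let $\mathcal E_0$ be the same integral without cutoff, with $\omega=1$ and $\Omega=|K|^2/2$. It depends on $\psi$ only through $\check\psi=\int s\psi\,d\lambda$. Put $\Phi_0=\frac12\mathcal T_0\|\mathcal E_0\psi\|_4^4$ and $g=\pi^{-1/2}e^{-|K|^2/2}$.

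We have $\beta(\omega-M)=|K|^2/(\omega+M)\ge|K|^2/(3+|K|)$. By dominated convergence, the image $\psi_\beta$ of $f_\beta$ tends to $\psi_0=Asg$ in $\mathcal H$. Likewise, the image of $Z=\beta\partial_\beta f_\beta$ tends to $Z_0=\frac12(1-|K|^2)\psi_0$. Gaussian integration gives

$$U_0:=\mathcal E_0\psi_0=\frac{A}{2\sqrt2\,\pi}\,\mathcal G,\qquad \|U_0\|_4^4=\frac{A^4}{128\pi^2},\qquad \Phi_0(\psi_0)=\frac{A^2}4. \tag{13}$$

The next lemma is essentially the known nondegeneracy of the Gaussian [18]. We include a short proof based on the projection formula of [15].

**Lemma 3.** *The Hessian $B_0=\Phi_0''(\psi_0)$ is compact on $\mathcal H$. Its nonzero eigenvalues are simple and equal to $3$ and $2\binom{2n}n4^{-n}$, $n\ge1$. In particular, $\ker(1-B_0)=\mathbb RZ_0$.*

*Proof.* Let $\Pi$ average a function of $(K_1,K_2)$ over rotations of $K_1-K_2$, at fixed $K_1+K_2$. In two dimensions, the constraints in $\|\mathcal E_0\psi\|_4^4$ reduce to this average, with constant weight. Since $\Pi(g\otimes g)=g\otimes g$, the normalization (13) gives

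$$\Phi_0=\frac{\|\Pi(\check\psi\otimes\check\psi)\|^2}{4A^2},\qquad \langle\psi,B_0\psi\rangle=2\|\Pi(\check\psi\otimes g)\|^2+\langle\check\psi,g\rangle^2 .$$

Write $\check\psi=gH$, and regard $K_1,K_2$ as independent complex Gaussian variables with density $g^2$. Then $\|\Pi(\check\psi\otimes g)\|^2$ is the mean of $H(K_1)H(K_1')$, where

$$K_1'=\tfrac12(K_1+K_2)+\tfrac12e^{i\vartheta}(K_1-K_2)$$

and $\vartheta$ is uniform. The correlation of $K_1'$ with $K_1$ has modulus $|\cos(\vartheta/2)|$.

The Laguerre polynomials $L_n(|K|^2)$ are the radial Hermite polynomials of degree $2n$. By Mehler's formula they diagonalize this quadratic form. The eigenvalues are the means of $\cos^{2n}(\vartheta/2)$, namely $\binom{2n}n4^{-n}$, and these decrease strictly to zero. The term $\langle\check\psi,g\rangle^2$ adds 1 for $n=0$. The eigenvalue 1 of $B_0$ corresponds to $L_1=1-|K|^2$. ∎

**Lemma 4.** *As $\epsilon\to0$, uniformly in $\beta$, we have $U:=\mathcal E\psi_\beta\to U_0$ in $L^4$. Moreover, $B=\Phi''(f_\beta)$ and $\Lambda B\Lambda^{-1}$ converge to $B_0$ in operator norm on $\mathcal H$.*

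*Proof.* We argue along an arbitrary sequence of parameters. We first show that

$$\psi_n\rightharpoonup\psi\ \text{ in }\mathcal H\quad\Longrightarrow\quad \mathcal E\psi_n\to\mathcal E_0\psi\ \text{ in }L^2_{\rm loc}. \tag{14}$$

On $|K|\le R$, the kernel of $\mathcal E$ at a fixed point $(\xi,T)$ converges in $L^2(d\lambda\,dK)$. This part therefore converges pointwise and boundedly.

The region $|K|>R$ splits into four parts, on each of which one Cartesian component of $K$ has a fixed sign and modulus at least $R/\sqrt2$. Suppose it is the first component $K^1$. At fixed $\lambda$, change variables from $K^1$ to $\Omega$, using $\partial\Omega/\partial K^1=K^1/\omega$. Plancherel's theorem in $(\xi^2,T)$, followed by Cauchy–Schwarz in $\lambda$, bounds this part by $CR^{-1/2}\|\psi_n\|$ in $L^\infty_{\xi^1}L^2_{\xi^2,T}$. This is the usual local smoothing argument [19]. It also applies to $\mathcal E_0$, and (14) follows.

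In particular, $U\rightharpoonup U_0$ in $L^4$. Formula (11) with $\mathcal T\equiv2$ gives $\|U\|_4^4\to A^4/128\pi^2=\|U_0\|_4^4$. By uniform convexity, $U\to U_0$ strongly.

In the new variables,

$$\Phi=\tfrac12\langle(\mathcal E\psi)^2,\Gamma_2(\mathcal E\psi)^2\rangle+\langle|\mathcal E\psi|^2,\Gamma_0|\mathcal E\psi|^2\rangle,$$

where $\Gamma_j$ has symbol $\Gamma(1+\kappa^2|K|^2-(j+\kappa^2\Omega)^2)$. These symbols converge boundedly and pointwise to $\Gamma(1-j^2)$. So the operators converge strongly on $L^2$.

Let $\psi_n$ and $\psi_n'$ converge weakly, and put $V=\mathcal E\psi_n$, $V'=\mathcal E\psi_n'$. Up to complex conjugations, $\langle\psi_n,B\psi_n'\rangle$ is a sum of terms

$$\langle\Gamma_j(UU),VV'\rangle\quad\text{and}\quad\langle\Gamma_j(UV),UV'\rangle .$$

By (14) and the $L^4$ bounds, $VV'$ converges weakly in $L^2$. The products $UU$, $UV$ and $UV'$ converge strongly in $L^2$, as one sees by approximating $U_0$ in $L^4$ by bounded functions of compact support. Thus $\langle\psi_n,B\psi_n'\rangle$ has the same limit as $\langle\psi_n,B_0\psi_n'\rangle$. This holds for all weakly convergent sequences, so $\|B-B_0\|\to0$.

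Finally, in each term of $[\Lambda,B]$ at least one transverse derivative falls on $Sf_\beta$. Lemma 1(b) then gives $\|\Lambda B\Lambda^{-1}-B\|=O(\kappa)$. ∎

## VI. Selection of the waist

**Proposition 5.** *Suppose that $\mathcal T_0>0$, $a>0$, and that $\mathcal R_\epsilon$ is uniformly bounded in $C^1$ on the ball of radius $2A$ in $\mathcal X$. For all small $\epsilon$, Eq. (6) has a solution $f=f_\beta+\phi$ with $\beta\sim\beta_*$ and $\|\phi\|_{\mathcal X}=O(\sqrt\delta)$.*

*Proof.* Consider the operator

$$(\phi,\ell)\mapsto\big((1-B)\phi-\ell Z,\ \langle\phi,Z\rangle\big)$$

on $\mathcal X\times\mathbb R$. We have $\Lambda^{\pm1}Z=Z+O(\kappa^2)$ in $L^2$. After conjugation by $\Lambda$, Lemma 4 shows that this operator converges in norm to its analogue built from $B_0$ and $Z_0$. That limit is invertible by Lemma 3, so the inverses are uniformly bounded.

By Lemma 2 and the contraction principle, the system

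$$\nabla J(f_\beta+\phi)=\sqrt\epsilon\,\mathcal R_\epsilon(f_\beta+\phi)+\ell Z,\qquad\langle\phi,Z\rangle=0 \tag{15}$$

has a unique small solution, with $\|\phi\|_{\mathcal X}+|\ell|=O(\sqrt\delta)$. It is $C^1$ in $\beta$ by the implicit function theorem. Differentiating (15) shows that $\beta\partial_\beta\phi$ is bounded in $\mathcal X$. It remains to find a zero of $\ell$.

Let $j(\beta)=J(f_\beta+\phi)$. Both $\nabla J(f_\beta)$ and $\phi$ are $O(\sqrt\delta)$, so

$$j(\beta)=J(f_\beta)+O(\delta)=J(f_\beta)+o(1/\beta_*).$$

Fix $\eta\in(0,\frac12)$. By (8), for small $\epsilon$,

$$j((1\pm\eta)\beta_*)-j(\beta_*)\ge c_\eta/\beta_*,\qquad c_\eta>0 .$$

By the mean value theorem, $\beta j'$ takes a value below $-c_\eta'/\beta_*$ and a value above $c_\eta'/\beta_*$ on $[(1-\eta)\beta_*,(1+\eta)\beta_*]$, for some $c_\eta'>0$.

On the other hand, $\langle Z,\beta\partial_\beta\phi\rangle=-\langle\beta\partial_\beta Z,\phi\rangle=o(1)$ and $\|Z\|_2^2\to A^2/4$. So (15) gives

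$$\beta j'(\beta)=\ell(\beta)\big(A^2/4+o(1)\big)+O(\sqrt\epsilon).$$

Since $\sqrt\epsilon=o(1/\beta_*)$, the continuous function $\ell$ changes sign on this interval, and hence vanishes there. Letting $\eta\to0$ slowly with $\epsilon$ gives $\beta\sim\beta_*$. ∎

The logarithm is what makes the argument close. The variational terms that select the waist have size $\sqrt{\epsilon L}$, while all non-variational terms have size at most $\sqrt\epsilon$.

## VII. Light bullets in the Lugiato–Lefever and Swift–Hohenberg models

*Proof of Theorem 1.* By (7), $\mathcal T_0>0$ and $a>0$ for every $\theta>2$. Proposition 5 and Section III yield a solution $p,q\in H^4$ of (2), with

$$w=\tfrac{1+i}2\sqrt\epsilon\,S(f_\beta+\phi)+O_{H^4}(\epsilon).$$

(i) In $W^{4,4}\subset L^\infty$ we have $S\phi=O(\sqrt\delta)=o(\kappa)$. The $L^4$ expansion follows from Lemma 4 and (13), with $b=A/(2\sqrt2\,\pi)$ and $\kappa^4\sim2\epsilon L/(\pi a)$. Inserting (7) gives the stated constants. The transform of $Sf_\beta$ is nonnegative, so $\|Sf_\beta\|_\infty=2\kappa U(0)$. By dominated convergence $U(0)\to b$, which gives the asymptotics of $\|w\|_\infty$.

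(ii) By (4), $\epsilon\|Sf_\beta\|_2^2=\epsilon A^2\int h^2\to A^2/2\pi$. Also $\epsilon\|S\phi\|_2^2\le\|\phi\|_2^2/\pi\to0$. In the original variables, the energy is $\rho\mu^{-3/2}\|w\|_2^2$. It tends to $A^2/(4\pi\mu_0^{3/2})$, which is the stated value.

(iii) The eigenvalue problem with real $\gamma$ is the linearization of (2), with $1\pm\rho$ replaced by $1+\gamma\pm\rho$. Parametrize $\gamma>0$ by

$$(1+\gamma)^2-\rho^2=r^2(1-\rho^2),\qquad r\in[2,4].$$

The denominator in (3) becomes $P^2+r^2\epsilon^2$. Let $\tilde S$ be $S$ with $\epsilon$ replaced by $r\epsilon$. Write the eigenfunction as $(\sqrt\epsilon\,\tilde u+\epsilon\tilde v,\ \epsilon\tilde y)$, with $\tilde u=\tilde S\tilde f$. The elimination of Section III is now linear, and gives

$$\tilde f=\mathcal B_r\tilde f,\qquad \mathcal B_r\tilde f=r^{-1}\tilde S\big[\tilde u\,\Gamma u^2+2u\,\Gamma(u\tilde u)\big]+O(\sqrt\epsilon)\tilde f .$$

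We may replace $u$ by $Sf_\beta$ at a cost $O(\sqrt\delta)$. Rescale $\tilde f$ with $P=r\epsilon\lambda$. The limit in (14) is still $\mathcal E_0$, so the proof of Lemma 4 gives $\Lambda\mathcal B_r\Lambda^{-1}\to r^{-1}B_0$ in norm, uniformly in $r$.

The eigenvalue 3 of $B_0$ is simple and isolated, and $\mathcal B_r$ is a real operator. Hence $\mathcal B_r$ has a real simple eigenvalue $3/r+o(1)$. At fixed $\epsilon$, the operator depends continuously on $r$, and so does this eigenvalue. It therefore equals 1 for some $r=3+o(1)$, which gives $\gamma\sim8(1-\rho)$. ∎

Hyperbolic Swift–Hohenberg models were used in [8] to describe hyperbolic patterns. Our method covers the real quadratic–cubic equation in three dimensions.

**Theorem 2.** *Suppose that $38c_2^2+27c_3>0$, which is the condition for subcritical rolls. For all small $\epsilon>0$, the equation*

$$\partial_tp=-(\partial_\tau^2-\nabla_\perp^2+1)^2p-\epsilon^2p+c_2p^2+c_3p^3$$

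*has a nonzero stationary solution in $H^4(\mathbb R^3)$.*

*Proof.* Put $p=\sqrt\epsilon\,u+\epsilon v$ as in Section III. Then $v=c_2(1-\chi)P^{-2}u^2+O(\sqrt\epsilon)$, and (6) holds with $\Gamma=\pi(1-\chi)(c_3+2c_2^2P^{-2})$. Here

$$\mathcal T_0=\frac\pi9(38c_2^2+27c_3)>0,\qquad \mathcal T_1=-\frac{112\pi}{27}c_2^2\le0 .$$

So $a\ge1/4$, and Proposition 5 applies. ∎

## VIII. Contributions of this paper

The link between subcritical Turing instabilities and the existence of localized structures extends to three-dimensional hyperbolic media. This holds although the critical set is unbounded and the conservative equation has no solitary waves. In the Kerr cavity, diffraction and second-order normal dispersion suffice, for every $\theta>2$.

The bullets follow unusual scaling laws. With $d=F_T-F$, their amplitude is of order $d^{3/8}|\ln d|^{1/4}$, and their waist is of order $d^{-1/8}|\ln d|^{-1/4}$. Their energy tends to an explicit nonzero constant while their amplitude vanishes.

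These bullets are unstable near threshold, and we do not obtain a pinning range of stable states. We have not determined whether they continue to stable states at finite amplitude, such as those computed in [13] in the presence of aberration. The range $\theta\le2$ and the planar hyperbolic equation are not covered.
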